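\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\BLg}{\mathrm{BL}_{\mathrm g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\dB}{\mathbf{dB}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{The Optimal Exponent in the Nonlinear Ball Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duncan proved that the nonlinear Brascamp--Lieb functional of a $C^2$ datum increases under a gaussian flow at scale $\tau$, up to a factor $1+\tau^\beta$ with an unspecified $\beta>0$. We show that the optimal exponent is $\min\{1,2/r\}$, where $r$ is the greatest length of a chain of critical subspaces for the linearised data. We also find the optimal exponent for data with H\"older derivatives, and prove the inequality under a Dini condition. Our optimal flow carries a drift. Without drift we obtain every $\beta<2/(r+1)$, and the optimal exponent for simple data.
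\end{abstract}
\maketitle

\section{Introduction}
\subsection{Linear Brascamp--Lieb Inequalities}
Fix exponents $p_1,\dots,p_m\in(0,1]$. Given linear surjections $L_j:\R^n\to\R^{n_j}$ and non-negative integrable functions $f_j$, put
\[
\BL(\bL;\mathbf f):=\frac{\int_{\R^n}\prod_j(f_j\circ L_j)^{p_j}}{\prod_j(\int f_j)^{p_j}},\qquad \BL(\bL):=\sup_{\mathbf f}\BL(\bL;\mathbf f).
\]
If $f_j$ is a centred gaussian with covariance $A_j^{-1}$, the functional takes the value
\[
\BLg(\bL;\bA)=\frac{\prod_j\det(A_j)^{p_j/2}}{\det(\sum_jp_jL_j^*A_jL_j)^{1/2}}.
\]
We call $\log(\BL(\bL)/\BLg(\bL;\bA))$ the \emph{defect} of $\bA$ for $\bL$. It is unchanged by linear changes of variables and by multiplying $\bA$ by a scalar.

\begin{dfn}
A subspace $V$ is \emph{critical} if $\dim V=\sum_jp_j\dim L_jV$. The \emph{length} of a datum with finite constant is the largest $r$ for which there is a chain $0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_r=\R^n$ of critical subspaces. Data of length one are \emph{simple}.
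\end{dfn}

We shall use the following facts.

\begin{thm}[Lieb \cite{Lieb}; Bennett, Carbery, Christ, Tao \cite{BCCT}; Valdimarsson \cite{Val}]\label{linear}
We have $\BL(\bL)=\sup_{\bA}\BLg(\bL;\bA)$. This constant is finite if and only if $\sum_jp_jn_j=n$ and $\dim V\le\sum_jp_j\dim L_jV$ for all subspaces $V$. The simple data form an open set. On this set a gaussian extremiser $\bA$ exists, is unique up to a scalar, and when normalised depends smoothly on $\bL$.
\end{thm}

Other data may have no extremiser. Bennett, Bez, Buschenhenke, Cowling and Flock \cite{BBBCF} showed that defect $\delta$ can always be attained with eccentricity at most $\delta^{-N}$, for some large $N$. We shall need a precise form of this effective Lieb's theorem.

\subsection{Nonlinear Brascamp--Lieb Inequalities}
In the nonlinear theory the $L_j$ are replaced by submersions $B_j$. The first results concerned data of Loomis--Whitney type: see \cite{BCW} for smooth maps, \cite{BHT,BB} for maps with H\"older derivatives, and \cite{CHV} for $C^1$ maps. The general local theorem is as follows.

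\begin{thm}[\cite{BBBCF}]\label{bbbcf}
If the $B_j$ are $C^2$ submersions near $x_0\in\R^n$ and $\epsilon>0$, then $x_0$ has a neighbourhood $U$ on which $\int_U\prod_j(f_j\circ B_j)^{p_j}\le(1+\epsilon)\BL(\dB(x_0))\prod_j(\int f_j)^{p_j}$ for all $f_j\ge0$.
\end{thm}

Recently He and Jian \cite{HJ}, and independently Brazitikos and Carbery \cite{BC}, used optimal transport to prove curved Kakeya--Brascamp--Lieb inequalities. These contain the nonlinear inequality with a non-sharp constant. The question considered here depends on how fast the sharp constant is approached as $U$ shrinks.

\subsection{Heat-flow Monotonicity}
Ball's inequality (see \cite{Barthe,BB}) gives
\begin{equation}\label{ball}
\BL(\bL;\mathbf f)\,\BL(\bL;\mathbf g)\le\BL(\bL)\,\BL(\bL;\mathbf f*\mathbf g).
\end{equation}
When $\mathbf g$ is a gaussian extremiser, this says that the functional increases under heat-flow, a property central to \cite{CLL,BCCT}. Duncan \cite[Theorem 2.2]{Dun} found a nonlinear counterpart. For $C^2$ data on manifolds of bounded geometry, she constructed gaussian averaging operators $H_{x,\tau,j}$ at scale $\tau$ such that
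\begin{equation}\label{nball}
\int_U\prod_jf_j(B_jx)^{p_j}\,dx\le C_*\int_{U^\tau}\prod_j(H_{x,\tau,j}f_j)^{p_j}\,dx
\end{equation}
holds with $C_*=1+\tau^\beta$ for some $\beta>0$. Here $U^\tau$ is the $\tau^\gamma$-neighbourhood of $U$, with $\gamma<1$ fixed. Her exponent is not explicit, being limited by the number $N$ above. We determine how large it can be.

Our induction on scales follows \cite{BBBCF}, and gaussian partitions of unity are used as in \cite{BBBCF,Dun}. Two points make the argument sharp. Jensen's inequality shows that each step of the induction loses only the \emph{square} of the nonlinearity. A drift then gives a sufficiently accurate partition of unity, however the near-extremisers vary from point to point.

\section{Main Section}
\subsection{Setup and Notation}
Let $M,M_1,\dots,M_m$ be complete Riemannian manifolds without boundary, of dimensions $n,n_1,\dots,n_m$, with bounded sectional curvature and injectivity radius bounded below. We write $e_z$ for the exponential map at $z$, and identify tangent spaces with euclidean spaces by orthonormal bases. In normal coordinates the metric tensor is $I+O(|v|^2)$.

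Let $B_j:M\to M_j$ be $C^1$ submersions for which $|\dB|$ and $\BL(\dB)$ are bounded. Fix a small $\rho>0$ and put $B_j^z:=e_{B_jz}^{-1}\circ B_j\circ e_z$. We assume that
\begin{equation}\label{mod}
|dB^z_j(v)-dB^z_j(v')|\lesssim\omega(|v-v'|)\qquad(z\in M,\ |v|,|v'|\le\rho),
\end{equation}
where $\omega$ is continuous, concave and increasing, with $\omega(0)=0$ and $\omega(1)=1$.

The hypotheses of \cite{Dun} are that, in addition, the $B_j$ are $C^2$ and the covariant derivatives of $dB_j$ and of the curvature tensors are bounded. We call these the \emph{$C^2$ hypotheses}. They imply that changes of normal coordinates have bounded first and second derivatives \cite[Lemma 4.3]{Dun}, and that \eqref{mod} holds with $\omega(t)=t$.

Let $\K$ be the closure of the set of data $\dB^z(v)$, over all $z$, all $|v|\le\rho$ and all orthonormal bases. It is compact, and $\BL$ is bounded on it by lower semicontinuity. Let $r\le n$ be the greatest length of a datum in $\K$. We call $r$ the length of $\mathbf B$, and set
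\[
\kappa:=\min\{1,2/r\},\qquad\eta(t):=\int_0^t\omega(s)^{2/r}\frac{ds}s,\qquad\Omega(t):=\omega(t)+\eta(t).
\]
We assume throughout that $\eta(1)<\infty$. With $\br v_t:=1+|v|/t$, concavity gives, for $t\le1$,
\[
t\le\omega(t),\qquad\omega(|v|)\le\omega(t)\br v_t,\qquad\sum_{k\ge0}\omega(2^{-k}t)^{2/r}\lesssim\eta(t).
\]
We fix $\gamma\in(2/3,1)$ and write $g_\Sigma$ for the centred gaussian probability density with covariance $\Sigma$. Constants $C,c$ and implicit constants may depend on all the objects fixed so far, but not on $\tau$, $U$, the inputs or the base points.

\subsection{Statements of Results}
\begin{dfn}
A \emph{gaussian flow at scale $\tau$} assigns to each $x\in M$, in a Borel manner, a point $z=z(x)$ within distance $\tau^2$ of $x$, a \emph{drift} $\xi(x)\in T_zM$, and covariances $C_j(x)$ on $T_{B_jz}M_j$ with $\max_j|C_j(x)|\simeq1$. It acts by
\[
H_{x,\tau,j}f_j:=\int_{|y|<\tau^\gamma}f_j(e_{B_jz}y)\,g_{\tau^2C_j(x)}\big(y-dB_j(z)\xi(x)\big)\,dy.
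\]
It is \emph{centred} if $z(x)=x$ and $\xi(x)=0$.
\end{dfn}

The operators of \cite{Dun} are centred. Their widths are $\tau^{1+O(\epsilon)}$, whereas we fix the largest width and allow greater eccentricity. Our main theorem is the following.

\begin{thm}[Sharp Nonlinear Ball's Inequality]\label{main}
For all sufficiently small $\tau$ there is a gaussian flow at scale $\tau$, with $C_j(x)\gtrsim\omega(\tau)^{2-2/r}I$, such that \eqref{nball} holds for all Borel sets $U\subset M$ and all non-negative $f_j\in L^1(M_j)$ with
\[
C_*=1+C\Omega(\tau).
\]
In particular $C_*=1+C\tau^{\alpha\kappa}$ if $\omega(t)=t^\alpha$, and $C_*=1+C\tau^{\min\{1,2/r\}}$ under the $C^2$ hypotheses.
\end{thm}

This flow depends only measurably on $x$. For regular flows without drift we have the following.

\begin{thm}\label{centred}
Assume the $C^2$ hypotheses. For small $\tau$ there is a centred gaussian flow, with covariances that are $C^1$ in $x$, for which \eqref{nball} holds with $C_*=1+C_\beta\tau^\beta$ in each of the following cases:
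\begin{enumerate}
\item $r\ge2$ and $0<\beta<2/(r+1)$;
\item $r=1$ and $\beta=1$;
\item $r=1$, the $B^z_j$ have uniformly bounded third derivatives, and $\beta=2$.
\end{enumerate}
\end{thm}

To state the converse, call a family $H_{x,\tau,j}f=\int K_j(x,y)f(y)\,dy$ an \emph{admissible flow at scale $\tau$} if it has the following properties. The kernels are non-negative and Borel. Each $K_j(x,\cdot)$ has mass at most $1$ and is supported within $2\tau^\gamma$ of $B_jx$. Finally, for each $x$ there is a $j$ such that every ball of radius $\delta\tau$ has $K_j(x,\cdot)$-mass at most $9/10$, where $\delta>0$ is independent of $\tau$. The last condition says that the flow really averages at scale $\tau$. Gaussian flows are admissible.

\begin{thm}\label{sharp}
Let $0<\alpha\le1$, and let $C_*(\tau)$ denote the best constant in \eqref{nball} with $U=M$. The data in \textup{(1)} and \textup{(2)} satisfy \eqref{mod} with $\omega(t)=t^\alpha$, and satisfy the $C^2$ hypotheses if $\alpha=1$.
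\begin{enumerate}
\item For each $r\ge3$ there are a datum of length $r$ on $\R^r$ and scales $\tau_k\to0$ such that $C_*(\tau_k)\ge1+\tau_k^{2\alpha/r+o(1)}$ for all admissible flows.
\item There are a datum of length one on the circle and scales $\tau_k\to0$ such that $C_*(\tau_k)\ge1+\tau_k^{\alpha+o(1)}$ for all gaussian flows.
\item There is a real-analytic datum of length one on the circle such that, for all gaussian flows, $C_*(\tau)\ge1+c\tau^2$ when $\tau$ is small.
\end{enumerate}
\end{thm}

Thus, among data of length at most $r$, the exponent $\alpha\kappa$ in Theorem \ref{main} is optimal. So are the exponents in cases (2) and (3) of Theorem \ref{centred}. In particular, exact monotonicity is false in general.

The proof also gives a rate in Theorem \ref{bbbcf}, improving the unspecified power in \cite[Corollary 2.3]{Dun}.

\begin{cor}\label{local}
For all $x_0\in M$ and all sufficiently small $\tau$,
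\[
\int_{d(x,x_0)<\tau}\prod_jf_j(B_jx)^{p_j}\,dx\le(1+C\Omega(\tau))\,\BL(\dB(x_0))\prod_j\Big(\int_{M_j}f_j\Big)^{p_j}.
\]
\end{cor}

Two questions are left open. We do not know whether centred flows attain the exponent $2/r$ when $r\ge2$. We also cannot treat all $C^1$ data, that is, remove the condition $\eta(1)<\infty$. The Kakeya analogue fails under first derivative bounds alone \cite{HJ}.

\subsection{Reduction of Theorem \ref{main}}
The theorem follows from a localised inequality and a partition of unity.

\begin{prop}\label{P1}
For $z\in M$, $0<\tau\le1$ and non-negative $h_j\in L^1(\R^{n_j})$,
\begin{align}
\int_{|v|\le\rho}\prod_jh_j(B_j^zv)^{p_j}\,\frac{e^{-C\eta(\tau)\br v_\tau^4}}{\BL(\dB^z(v))}\,dv&\le\prod_j\Big(\int h_j\Big)^{p_j},\label{weighted}\\
\int_{|v|\le\rho}\prod_jh_j(B_j^zv)^{p_j}\,e^{-C\Omega(\tau)\br v_\tau^4}\,dv&\le\BL(\dB(z))\prod_j\Big(\int h_j\Big)^{p_j}.\label{unweighted}
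\end{align}
\end{prop}

\begin{prop}\label{P2}
For $z\in M$ and $0<\tau\le1$ there are covariances $C_j\gtrsim\omega(\tau)^{2-2/r}I$ with $\max_j|C_j|\simeq1$, and a gaussian probability measure $\chi$ on $T_zM$, such that for $|v|\le\rho$
\[
\int\prod_jg_{\tau^2C_j}\big(B_j^zv-dB_j(z)\xi\big)^{p_j}\,d\chi(\xi)\ge\BL(\dB(z))\,g_{2\tau^2I}(v)\,e^{-C\Omega(\tau)\br v_\tau^4}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} given the propositions]
Partition $M$ into countably many Borel cells $Q$ of positive volume and diameter at most $\tau^2$, and pick $z_Q\in Q$. On $Q$ let $z(x)=z_Q$, and let the $C_j(x)$ be the covariances given by Proposition \ref{P2} at $z_Q$. Since volume has no atoms, we may choose a Borel map $\xi$ on $Q$ that pushes normalised volume forward to the corresponding measure $\chi$. This defines the flow.

Write $\Phi:=\prod_j(f_j\circ B_j)^{p_j}$. For $x\in Q$ apply \eqref{unweighted} at $z=z_Q$, taking $h_j$ to be the integrand that defines $H_{x,\tau,j}f_j$. The truncation has no effect when $|v|\le c\tau^\gamma$, so
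\[
\int_{|v|\le c\tau^\gamma}\Phi(e_zv)\prod_jg_{\tau^2C_j}\big(B_j^zv-dB_j(z)\xi(x)\big)^{p_j}e^{-C\Omega(\tau)\br v_\tau^4}\,dv\le\BL(\dB(z))\prod_j(H_{x,\tau,j}f_j)^{p_j}.
\]
Integrate over $x\in Q$, apply Proposition \ref{P2}, and substitute $x'=e_zv$. The Jacobian $1+O(|v|^2)$ is absorbed by the weight, and we obtain
\[
|Q|\int_M\Phi(x')\,\Psi(d(z_Q,x'))\,dx'\le\int_Q\prod_j(H_{x,\tau,j}f_j)^{p_j}\,dx,
\]
where $\Psi$ is the non-increasing function
\[
\Psi(s):=(4\pi\tau^2)^{-n/2}\exp\big(-s^2/4\tau^2-C\Omega(\tau)(1+s/\tau)^4\big)\mathbf 1_{s\le c\tau^\gamma}.
\]
Sum over the cells contained in $U^\tau$. For $x'\in U$ these include every cell with $\Psi(d(z_Q,x'))\neq0$, and
\[
\sum_Q|Q|\,\Psi(d(z_Q,x'))\ge\int_M\Psi(d(x,x')+\tau^2)\,dx\ge\int_{|v|\le c\tau^\gamma/2}g_{2\tau^2I}(v)\,e^{-C'\Omega(\tau)\br v_\tau^4}\,dv\ge1-C''\Omega(\tau).
\]
Here we used normal coordinates at $x'$ and the bound $\tau\le\Omega(\tau)$. The theorem follows.
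\end{proof}

\section{An Effective Lieb's Theorem with Explicit Rates}
\begin{thm}\label{eff}
For every $\bL\in\K$ and $E\ge1$ there is a gaussian input $\bA$ such that, with $S:=(\sum_jp_jL_j^*A_jL_j)^{-1}$,
\begin{enumerate}
\item $|S|=1$, $I\lesssim A_j\lesssim E^{2(r-1)}I$ and $\max_j|A_j^{-1}|\simeq1$;
\item the defect of $\bA$ for $\bL$ is $O(E^{-2})$;
\item $|SL_j^*A_j|\lesssim1+E^{r-2}$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the covariance form of Lieb's theorem, as in \cite{CC}. For positive definite $\Sigma$ put
\[
F(\Sigma):=\frac{\prod_j\det(L_j\Sigma L_j^*)^{p_j}}{\det\Sigma},\qquad A_j:=(L_j\Sigma L_j^*)^{-1},\qquad N:=\sum_jp_j\Sigma^{1/2}L_j^*A_jL_j\Sigma^{1/2}.
\]
Then $\tr N=n$, so $\det N\le1$ and
\begin{equation}\label{dual}
\BL(\bL)^{-2}\le\BLg(\bL;\bA)^{-2}=F(\Sigma)\det N\le F(\Sigma).
\end{equation}
Conversely, for any input $\bA$, the choice $\Sigma=(\sum_jp_jL_j^*A_jL_j)^{-1}$ gives $F(\Sigma)\le\BLg(\bL;\bA)^{-2}$ by the arithmetic--geometric mean inequality. Hence $\inf F=\BL(\bL)^{-2}$, and this is $O(1)$ on $\K$. Choose $\Sigma^0$ with $F(\Sigma^0)\le(1+E^{-2})\inf F$. After a rotation, $\Sigma^0$ is diagonal with non-increasing entries. We shall shrink the gaps between these entries.

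\emph{Step 1: a formula for $F$.} Write $[k]=\{1,\dots,k\}$, and let $V_k$ be the span of the first $k$ basis vectors. There are sets $I_j\subset[n]$ of size $n_j$ such that the submatrix $L_{j,I_j}$ with columns $I_j$ satisfies
\[
|\det L_{j,I_j}|\gtrsim1,\qquad\text{and}\qquad d_k:=\sum_jp_j|I_j\cap[k]|-k\ge0\quad\text{for all }k.
\]
This is the greedy selection of \cite{BBFL}. For a fixed datum choose $I_j$ so that $|I_j\cap[k]|=\dim L_jV_k$ and the minor is non-zero. The same sets work for nearby data, and $\K$ is compact.

The matrix $L_{j,I_j}^{-1}L_j$ is the identity on the columns $I_j$. Its other columns form a bounded matrix $Y_j=(Y_{j,ab})$, indexed by $a\in I_j$ and $b\notin I_j$. For $\Sigma=\operatorname{diag}(\sigma_1^2,\dots,\sigma_n^2)$ put
\[
s_k:=\sigma_k/\sigma_{k+1},\qquad Z_{j,ab}:=Y_{j,ab}\,\sigma_b/\sigma_a,\qquad D_j:=\det(I+Z_jZ_j^*).
\]
The scaling condition gives
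\begin{equation}\label{Fformula}
F(\Sigma)=\prod_j|\det L_{j,I_j}|^{2p_j}\prod_{k<n}s_k^{2d_k}\prod_jD_j^{p_j}.
\end{equation}
By the Cauchy--Binet formula, $D_j$ is $1$ plus the sum of the squares of all minors of $Z_j$. The minor with rows $P$ and columns $Q$ is a constant multiple of $\prod_ks_k^{\nu_k}$, where $\nu_k=|Q\cap[k]|-|P\cap[k]|$. If $\nu_k<0$, every term in its expansion contains an entry with $a\le k<b$. Therefore, if $Z_j$ is bounded and all the gaps $s_i$ are at least $1$,
\begin{equation}\label{minor}
\text{every minor with }\nu_k<0\text{ is }O(1/s_k).
\end{equation}

\emph{Step 2: counting large gaps.} Since $F(\Sigma^0)\lesssim1$, formula \eqref{Fformula} shows that the matrices $Z_j^0$ and the numbers $(s_k^0)^{d_k}$ are bounded. The $d_k$ take finitely many values, so there is a constant $G\ge2$ such that $s_k^0>G$ forces $d_k=0$.

If $G$ is large enough, at most $r-1$ of the $s_k^0$ exceed $G$. Otherwise there is a convergent sequence of data in $\K$, with the same sets $I_j$, along which $s_k^0\to\infty$ for $r$ fixed indices $k<n$. For these $k$ we have $d_k=0$, and $|Y_{j,ab}|\lesssim1/s_k^0\to0$ whenever $b\le k<a$. The limiting datum thus has $\dim L_jV_k=|I_j\cap[k]|$, so these $r$ proper subspaces $V_k$ are critical. This contradicts the definition of $r$.

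\emph{Step 3: shrinking the gaps.} Define $\Sigma$ by $\sigma_1=1$ and $s_k=\min\{s_k^0,E\}$. Then $\sigma_n\gtrsim E^{1-r}$. The entries $Z_{j,ab}$ with $b<a$ have not increased in size, and those with $b>a$ are bounded by $|Y_{j,ab}|$. So $Z_j$ is bounded. A minor can have increased only if $\nu_k<0$ for some $k$ with $s_k=E$, and then it is $O(1/E)$ by \eqref{minor}. Hence
\begin{equation}\label{nearmin}
F(\Sigma)\le(1+CE^{-2})\inf F.
\end{equation}
Define $\bA$ and $N$ from this $\Sigma$. Then \eqref{dual} gives (2), and also $\det N\ge e^{-CE^{-2}}$. As $\tr N=n$, it follows that $N\simeq I$ and $|N^{-1}-I|\lesssim1/E$. Since $S=\Sigma^{1/2}N^{-1}\Sigma^{1/2}$, we have $|S|\simeq1$. Moreover $L_jL_j^*\simeq I$ and $\sum_jL_j^*L_j\simeq I$ on $\K$. So (1) holds after multiplying $\bA$ by a scalar comparable to $1$, which affects neither (2) nor (3).

\emph{Step 4: proof of \textup{(3)}.} Put $R_j:=\Sigma L_j^*A_j$. We have
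\[
|SL_j^*A_j-R_j|\le|N^{-1}-I|\,|\Sigma^{1/2}L_j^*A_j|\lesssim E^{-1}|A_j|^{1/2}\lesssim E^{r-2},
\]
so it suffices to bound $R_j$. This is immediate if no gap exceeds $G$. Suppose that $s=s_k>G$, so that $d_k=0$. Halving $s_k$ at least halves each minor with $\nu_k>0$. By \eqref{Fformula} and \eqref{minor}, it changes $\log F$ by at most
\[
Cs^{-2}-c\sum_j\sum_{b\le k<a}Z_{j,ab}^2.
\]
By \eqref{nearmin} the change is at least $-CE^{-2}\ge-Cs^{-2}$. Thus $Z_{j,ab}=O(1/s)$ whenever exactly one of $a,b$ lies in $[k]$.

Let $W_j$ be the $n_j\times n$ matrix equal to the identity on the columns $I_j$ and to $Z_j$ on the others. Then
\[
R_j=\Sigma^{1/2}\,W_j^*(W_jW_j^*)^{-1}\operatorname{diag}(\sigma_a^{-1})_{a\in I_j}\,L_{j,I_j}^{-1}.
\]
The $(i,a)$ entry of $W_j^*(W_jW_j^*)^{-1}$ is bounded, and is $O(1/s)$ when exactly one of $i,a$ lies in $[k]$. For all other pairs $\sigma_i/\sigma_a\le1/(s\sigma_n)$. Hence $|R_j|\lesssim1/(s\sigma_n)$. This is the product of the remaining gaps, of which at most $r-2$ exceed $G$, so it is $O(E^{r-2})$.
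\end{proof}

\begin{cor}\label{holder}
Let $\bL,\bL'\in\K$, put $h=|\bL-\bL'|$, and let $\bA$ be given by Theorem \ref{eff} for $\bL$. Then
\begin{gather}
\log\BLg(\bL';\bA)\ge\log\BL(\bL)-C\big(E^{-2}+(1+E^{r-2})h+E^{2r-2}h^2\big),\label{perturb}\\
|\log\BL(\bL)-\log\BL(\bL')|\lesssim h^\kappa.\label{hol}
\end{gather}
\end{cor}
\begin{proof}
With $\Delta_j=L_j'-L_j$, the inequality $\log\det X\le\tr(X-I)$ gives
\[
2\log\frac{\BLg(\bL;\bA)}{\BLg(\bL';\bA)}\le\sum_jp_j\tr\big(2SL_j^*A_j\Delta_j+S\Delta_j^*A_j\Delta_j\big),
\]
and \eqref{perturb} follows. For \eqref{hol} we may assume that $0<h\le1$. Take $E=h^{-1/r}$ and use symmetry.
\end{proof}

\section{Gaussian Lemmas}
Fix $z\in M$, and write $B_j=B_j^z$ and $D=\{|v|\le\rho\}$. Given $x_0\in D$ and $0<t\le1$, let $\bL=\dB(x_0)$, and let $\bA$ and $S$ be given by Theorem \ref{eff} with $E=\omega(t)^{-1/r}$. Put
\[
G_j:=g_{t^2A_j^{-1}},\qquad b_j(x):=B_jx-B_jx_0-L_j(x-x_0).
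\]
By \eqref{mod},
\begin{equation}\label{bsize}
|b_j(x)|\lesssim t\,\omega(t)\br{x-x_0}_t^2,\qquad t^{-2}A_jb_j(x)\cdot b_j(x)\lesssim\omega(t)^{2/r}\br{x-x_0}_t^4.
\end{equation}
Expanding the squares gives the identity
\begin{equation}\label{ident}
\prod_jG_j(L_ju+b_j)^{p_j}=\BLg(\bL;\bA)\,g_{t^2S}(u)\exp\Big(-t^{-2}\sum_jp_j\big(A_jL_ju\cdot b_j+\tfrac12A_jb_j\cdot b_j\big)\Big).
\end{equation}

\begin{lem}\label{jensen}
For $x\in D$ and $a\ge0$,
\[
\int\prod_jG_j(L_ju+b_j(x))^{p_j}e^{-a\br u_{t/2}^4}\,du\ge\BL(\bL)\exp\big(-Ca-C_1\omega(t)^{2/r}\br{x-x_0}_t^4\big).
\]
\end{lem}
\begin{proof}
Use \eqref{ident} and Jensen's inequality for the measure $g_{t^2S}(u)\,du$. The term linear in $u$ has mean zero, and $\br u_{t/2}^4$ has bounded mean because $S\le I$. Now apply \eqref{bsize} and Theorem \ref{eff}(2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Take $x_0=0$, $t=\tau$ and $C_j=A_j^{-1}$. Let $\chi$ have density $g_{\tau^2(2I-S)}$. With $u=v-\xi$ we have $B_jv-L_j\xi=L_ju+b_j(v)$. The function $u\mapsto g_{\tau^2(2I-S)}(v-u)\,g_{\tau^2S}(u)$ equals $g_{2\tau^2I}(v)$ times a probability density with mean $Sv/2$. By \eqref{ident} and Jensen's inequality, the integral in the proposition is at least
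\[
\BLg(\bL;\bA)\,g_{2\tau^2I}(v)\exp\Big(-\frac1{2\tau^2}\sum_jp_j\big(A_jL_jSv\cdot b_j(v)+A_jb_j(v)\cdot b_j(v)\big)\Big).
\]
By Theorem \ref{eff}(3) and \eqref{bsize}, the exponent is $O\big(((1+E^{r-2})\omega(\tau)+\omega(\tau)^{2/r})\br v_\tau^4\big)$. Finally, $E^{r-2}\omega(\tau)=E^{-2}=\omega(\tau)^{2/r}\lesssim\Omega(\tau)$.
\end{proof}

Call a positive integrable function $f$ on $\R^k$ \emph{$\lambda$-regular} if $\log f(y)+\lambda|y|^2/2$ is convex.

\begin{lem}[Local constancy]\label{const}
If $f$ is $\lambda$-regular and $\sigma>0$, then
\[
f(y+b)\le(f*g_{\sigma I})(y)\exp\big(k\lambda\sigma/2+|b|^2/2\sigma\big).
\]
\end{lem}
\begin{proof}
We have $(f*g_{\sigma I})(y)=\int f(y+b+u)\,e^{-u\cdot b/\sigma-|b|^2/2\sigma}g_{\sigma I}(u)\,du$. Apply Jensen's inequality to the logarithm, and note that $\int\log f(y+b+u)\,g_{\sigma I}(u)\,du\ge\log f(y+b)-k\lambda\sigma/2$.
\end{proof}

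\section{Proof of Proposition \ref{P1}}
We keep the notation of the last section. Let $\mathcal N(t,a,\lambda)$ be the best constant in
\begin{equation}\label{Ndef}
\int_D\prod_jf_j(B_jx)^{p_j}\,\frac{e^{-a\br{x-x_0}_t^4}}{\BL(\dB(x))}\,dx\le\mathcal N\prod_j\Big(\int f_j\Big)^{p_j}
\end{equation}
over all $x_0\in D$ and all $\lambda$-regular $f_j$. The same constant works for every $x_0\in\R^n$, since replacing $x_0$ by the nearest point of $D$ increases the weight. Put $\Lambda(t):=t^{-2}\omega(t)^{2/r-2}$.

\emph{The recursive inequality.} We claim that for all $a\ge0$,
\begin{equation}\label{rec}
\mathcal N\big(t,C_1\omega(t)^{2/r},\lambda\big)\le e^{Ca}\,\mathcal N\big(t/2,a,\lambda+C\Lambda(t)\big).
\end{equation}
For $\theta\in\R^n$ let $h_j^\theta(y):=f_j(y)\,G_j(y-B_jx_0-L_j(\theta-x_0))$. This function is $(\lambda+C\Lambda(t))$-regular, and
\[
h_j^\theta(B_jx)=f_j(B_jx)\,G_j(L_j(x-\theta)+b_j(x)).
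\]
By Lemma \ref{jensen} with $u=x-\theta$, the left side of \eqref{Ndef}, with parameter $C_1\omega(t)^{2/r}$, is at most
\[
\frac{e^{Ca}}{\BL(\bL)}\int_{\R^n}\int_D\prod_jh_j^\theta(B_jx)^{p_j}\,\frac{e^{-a\br{x-\theta}_{t/2}^4}}{\BL(\dB(x))}\,dx\,d\theta.
\]
The inner integral is at most
\[
\mathcal N\big(t/2,a,\lambda+C\Lambda(t)\big)\prod_j(f_j*G_j)\big(B_jx_0+L_j(\theta-x_0)\big)^{p_j}.
\]
The linear Brascamp--Lieb inequality in $\theta$ now gives \eqref{rec}.

\emph{The base case.} For each constant $C_2$ there is a $C_3$ such that
\begin{equation}\label{base}
\mathcal N\big(t,C_3\omega(t)^{1/r},C_2\Lambda(t)\big)\le1.
\end{equation}
Indeed, put $\epsilon=\omega(t)^{1/r}$ and $\sigma=\epsilon/\Lambda(t)$. Lemma \ref{const} and \eqref{bsize} give
\[
f_j(B_jx)\le(f_j*g_{\sigma I})\big(B_jx_0+L_j(x-x_0)\big)\,e^{C\epsilon\br{x-x_0}_t^4}.
\]
Since $\kappa\ge1/r$, \eqref{hol} gives $\BL(\dB(x))^{-1}\le\BL(\bL)^{-1}e^{C\epsilon\br{x-x_0}_t}$. So \eqref{base} follows from the linear inequality.

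\emph{Iteration.} Fix $\lambda$ and let $t_k=2^{-k}\tau$. As $\Lambda(t/2)\ge4\Lambda(t)$, we have $\lambda+C\sum_{k<K}\Lambda(t_k)\le C_2\Lambda(t_K)$ for all large $K$, with $C_2$ independent of $\lambda$. Apply \eqref{rec} $K$ times. Take $a=C_1\omega(t_{k+1})^{2/r}$ at scale $t_k$, except at the last step, where we take $a=C_3\omega(t_K)^{1/r}$. By \eqref{base},
\[
\mathcal N\big(\tau,C_1\omega(\tau)^{2/r},\lambda\big)\le\exp\big(C\eta(\tau)+C\omega(t_K)^{1/r}\big).
\]
Letting $K\to\infty$ and absorbing $e^{C\eta(\tau)}$ into the weight, we obtain \eqref{weighted} for $\lambda$-regular inputs, uniformly in $\lambda$.

For a general non-zero $h_j$, the function $h_j*g_{I/\lambda}$ is $\lambda$-regular and tends to $h_j$ almost everywhere as $\lambda\to\infty$. Preimages of null sets under submersions are null, so Fatou's lemma gives \eqref{weighted} in general. Finally, \eqref{unweighted} follows from \eqref{weighted} and \eqref{hol}, because $\omega(\tau)^\kappa\lesssim\Omega(\tau)$. \qed

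\section{Proof of Corollary \ref{local} and Theorem \ref{centred}}
\begin{proof}[Proof of Corollary \ref{local}]
Apply \eqref{unweighted} at $z=x_0$ with $h_j(y)=f_j(e_{B_jz}y)\mathbf 1_{|y|\le C\tau}$, and restrict the integral to $|v|<\tau$. All the Jacobians are $1+O(\tau^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{centred}]
Here $\eta(\tau)\simeq\tau^{2/r}\le\tau^\beta$. For each $x\in U^\tau$, apply \eqref{weighted} at $z=x$ to the integrands defining $H_{x,\tau,j}f_j$, and then integrate in $x$. Changes of volume are absorbed by the weight. It therefore suffices to prove, for each $x'\in M$, that
\begin{equation}\label{test}
\int_{d(x,x')\le c\tau^\gamma}\prod_jg_{\tau^2C_j(x)}\big(e_{B_jx}^{-1}B_jx'\big)^{p_j}e^{-C\tau^\beta(1+d(x,x')/\tau)^4}\,dx\ge(1-C'\tau^\beta)\,\BL(\dB(x')).
\end{equation}
Use normal coordinates at $x'$ and $B_jx'$. Write $x=e_{x'}v$, $\bL=\dB(x')$ and $B_j^{x'}v=L_jv+b_j(v)$, and let $C_j(v)$ be the matrix of $C_j(x)$. The vector $e_{B_jx}^{-1}B_jx'$ has coordinates $-B_j^{x'}v$. So the $j$th gaussian in \eqref{test} equals $(1+O(|v|^2))\,g_{\tau^2C_j(v)}(L_jv+b_j(v))$.

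Put $R_j=C_j(0)^{-1/2}$. We shall arrange the following for $\br v_\tau\lesssim\tau^{-\epsilon}$, where $\epsilon>0$ is small:
\begin{enumerate}
\item[(i)] $R_jC_j(v)R_j=I+\ell_j(v)+O(\tau^\beta\br v_\tau^2)$, with $\ell_j$ linear and $|\ell_j(v)|\lesssim\tau^{\beta/2}\br v_\tau$;
\item[(ii)] $\tau^{-1}R_jb_j(v)=q_j(v)+O(\tau^\beta\br v_\tau^3)$, with $q_j$ even and $|q_j(v)|\lesssim\tau^{\beta/2}\br v_\tau^2$;
\item[(iii)] the input $(C_j(0)^{-1})_j$ has defect $O(\tau^\beta)$ for $\bL$.
\end{enumerate}
Granting these, put $y_j=\tau^{-1}R_jL_jv$ and $|y|^2=\sum_jp_j|y_j|^2$, so that $\br v_\tau\lesssim1+|y|$. For $|y|\le\tau^{-\epsilon}$,
\[
\log\frac{g_{\tau^2C_j(v)}(L_jv+b_j(v))}{g_{\tau^2C_j(0)}(L_jv)}=-\tfrac12\tr\ell_j(v)+\tfrac12\ell_j(v)y_j\cdot y_j-y_j\cdot q_j(v)+O\big(\tau^\beta(1+|y|)^6\big).
\]
The three explicit terms are odd in $v$. By (iii), the product $\prod_jg_{\tau^2C_j(0)}(L_jv)^{p_j}$ is $(1-O(\tau^\beta))\BL(\bL)$ times the probability density proportional to $e^{-|y|^2/2}$. Jensen's inequality on the symmetric set $\{|y|\le\tau^{-\epsilon}\}$ gives \eqref{test}.

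\emph{The case $r=1$.} Let $(C_j(x)^{-1})_j$ be the extremiser for $\dB(x)$, normalised by $\sum_j\tr C_j(x)=1$. By Theorem \ref{linear}, $C_j(v)$ is $1+O(|v|^2)$ times a smooth function of $\dB^{x'}(v)\in\K$, and $C_j\simeq I$. So (i)--(iii) hold with $\beta=1$ and $\ell_j=q_j=0$. If the third derivatives are bounded, they hold with $\beta=2$ by Taylor's theorem.

\emph{The case $r\ge2$.} Put $E=\tau^{-1/(r+1)}$ and $h=E^{-r}=E\tau$. Let $\{z_i\}$ be a maximal $h$-separated subset of $M$. Let $\psi_i(x)=\psi(d(x,z_i)/h)$, where $\psi\ge0$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. These functions have bounded overlap.

Apply Theorem \ref{eff} to $\dB(z_i)$. Let $C_j^i(x)$ be the covariance at $B_jx$ whose matrix in normal coordinates at $B_jz_i$ is the resulting $A_j^{-1}$. By Corollary \ref{holder}, the corresponding input has defect $O(E^{-2})$ for $\dB(x)$ when $d(x,z_i)\le3h$. As in \cite{Dun}, we add covariances. For a large integer $N$ set
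\[
C_j(x):=\sum_i\psi_i(x)^NC_j^i(x).
\]
Then $E^{2-2r}I\lesssim C_j\lesssim I$ and $\max_j|C_j|\simeq1$. By \eqref{ball}, defects are subadditive when covariances are added, so (iii) holds. Since $\tau E^{r-1}=E^{-2}\le\tau^\beta$, (ii) holds with $q_j=0$.

To prove (i), write $X_i=R_jC_j^i(0)R_j$. We have $\psi_i(0)^N|X_i|\le1$ and $|X_i|\lesssim E^{2r}$, so $\psi_i(0)^{N-2}|X_i|\lesssim E^{4r/N}$. In our range $|\psi_i(v)-\psi_i(0)|\lesssim|v|/h\lesssim E^{-1/2}$. Hence $\psi_i(v)^{N-2}|X_i|\lesssim E^{4r/N}$ too, provided $N\ge4r+2$. Taylor's theorem gives
\[
\sum_i\psi_i(v)^NX_i=I+\ell_j(v)+O\big(E^{4r/N-2}\br v_\tau^2\big),\qquad|\ell_j(v)|\lesssim E^{4r/N-1}\br v_\tau.
\]
Finally $C_j^i(v)=TC_j^i(0)T^*$ with $T=I+O(|v|)$, and $R_jTR_j^{-1}=I+O(E^{-2}\br v_\tau)$. So the sum above differs from $R_jC_j(v)R_j$ by $O(E^{-2}\br v_\tau)$. This proves (i) once $N$ is so large that $E^{8r/N-2}\le\tau^\beta$.
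\end{proof}

\section{Proof of Theorem \ref{sharp}}
Let $r\ge3$, and let $\phi:\R\to\R$ be $C^1$ with $0\le\phi'\le1/2$. Consider the following $2r$ maps from $\R^r$ to $\R$, all with exponent $1/2$:
\begin{equation}\label{ex}
B_ix=x_i\quad(i\le r),\qquad B_i'x=x_i+x_{i+1}\quad(i<r),\qquad B_r'x=x_r+\phi(x_1).
\end{equation}
The map $(B_1',\dots,B_r')$ is a diffeomorphism with Jacobian $J=1\pm\phi'(x_1)$ in absolute value. By the Cauchy--Schwarz inequality, the associated multilinear form is bounded on $L^2\times\dots\times L^2$, and $\BL(\dB)\le\sqrt2$. Where $\phi'=0$ the datum has length $r$. Its constant is then $1$, as one sees by taking gaussians of widths $E^{-i}$ and letting $E\to\infty$. Hence \eqref{hol} gives
\begin{equation}\label{lowerBL}
\BL(\dB(x))\ge1-C\phi'(x_1)^{2/r}.
\end{equation}

\begin{lem}\label{avg}
Suppose that an admissible flow for \eqref{ex} satisfies \eqref{nball} with $U=M$. Let $W$ be compact and let $w\ge0$ be continuous. Then
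\[
\int_W\BL(\dB(y))\,w(y)\,dy\le C_*\int_M\int_W\prod_jK_j(x,B_jy)^{1/2}\,w(y)\,dy\,dx,
\]
the product being over all the maps. The same holds for two diffeomorphisms of the circle with exponents $1/2$.
\end{lem}
\begin{proof}
Let the $h_j$ be continuous, compactly supported probability densities. Test \eqref{nball} with $f_j=\epsilon^{-1}h_j((\cdot-B_jy)/\epsilon)$, multiply by $w(y)$, and integrate over $y$ in a Borel set $W'\subset W$. By Fatou's lemma, the lower limit of the left side as $\epsilon\to0$ is at least $\int_{W'}\BL(\dB;\mathbf h)\,w$.

On the right, each $K_j(x,\cdot)$ is convolved with an approximate identity, and $x$ ranges over a bounded set. Boundedness of the form on $L^2$ and dominated convergence allow us to pass to the limit. It remains to split $W$ into countably many Borel sets, on each of which a single $\mathbf h$ is nearly extremal.
\end{proof}

Given probability densities $f_i,f_i'$ on $\R$, define the probability densities $\mu=\prod_if_i(x_i)$ and $\mu'=J\prod_if_i'(B_i'x)$. Let $\epsilon=\sup_A|\mu(A)-\mu'(A)|$. Then
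\begin{equation}\label{aff}
\int\sqrt{\mu\mu'}\le1-\epsilon^2/2.
\end{equation}
Let $X$ have law $\mu$. Choose $u_i<u_i'$ with $\mathbb P(X_i\le u_i)=\mathbb P(X_i\ge u_i')=1/100$. Put $X_{r+1}=\phi(X_1)$, $u_{r+1}=\phi(u_1)$ and $u_{r+1}'=\phi(u_1')$, and let $q_i=u_i'-u_i$.

\begin{lem}\label{chain}
If $\epsilon$ is smaller than an absolute constant, then $q_{i+1}\le C\epsilon q_i$ for $1\le i\le r$.
\end{lem}
\begin{proof}
Let $F_i:\R\to[0,1]$ be the non-decreasing function that rises linearly from $0$ to $1$ on $[u_i+u_{i+1},u_i'+u_{i+1}']$. Put $U_i=F_i(X_i+X_{i+1})$ and $\theta_i=q_{i+1}/(q_i+q_{i+1})$, and read the indices of $U_i$ and $\theta_i$ modulo $r$. Under $\mu'$ the $U_i$ are independent, so under $\mu$ we have $\operatorname{Cov}(U_i,U_{i+1})\le3\epsilon$.

As $r\ge3$, the variables $U_i$ and $U_{i+1}$ have exactly one of the independent variables $X_1,\dots,X_r$ in common, say $X_l$. Their covariance is therefore that of their conditional expectations given $X_l$. These are non-decreasing functions of $X_l$, which increase across $[u_l,u_l']$ by at least $0.98\,\theta_i$ and $0.98(1-\theta_{i+1})$ respectively. Writing the covariance in terms of two independent copies of $X_l$, we obtain
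\[
\theta_i(1-\theta_{i+1})\le C\epsilon\qquad\text{for all }i\text{ modulo }r.
\]
Since $q_{r+1}\le q_1$, some $\theta_i$ is at most $1/2$. Going backwards around the cycle, we find that every $\theta_i$ is at most $2C\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}\textup{(1)}]
We take $\phi$ to be a staircase. For large $k$ let
\[
J_k=(2^{-k},2^{1-k}),\qquad\tau_k=2^{-k^2},\qquad w_k=\tau_k/k^2,\qquad a_k=w_k^\alpha/k,\qquad s_k=a_k/k.
\]
Fix a non-zero smooth function $0\le\psi\le1$ supported in $(0,1)$. On $J_k$ let $\phi'$ consist of translates of $a_k\psi(\cdot/w_k)$, spaced $kw_k$ apart throughout $J_k$. Elsewhere let $\phi'=0$. Then $\phi'\in C^\alpha$, and if $\alpha=1$ then $\phi\in C^2$ with bounded second derivative. Note that $s_k=\tau_k^{\alpha+o(1)}$.

Consider an admissible flow at scale $\tau_k$. Let $W$ be the product of the closed middle third of $J_k$ with $[0,1]^{r-1}$. The bumps occupy a proportion $O(1/k)$ of $W$, so by \eqref{lowerBL}
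\begin{equation}\label{mean}
\frac1{|W|}\int_W\BL(\dB)\ge1-Ca_k^{2/r}/k=1-Ck^{2/r-1}s_k^{2/r}=1-o(s_k^{2/r}).
\end{equation}
In Lemma \ref{avg} with $w=1$, only points $x$ within $C\tau_k^\gamma$ of $W$ contribute. We claim that for each such $x$,
\begin{equation}\label{claim}
\int_{\R^r}\prod_jK_j(x,B_jy)^{1/2}\,dy\le1-cs_k^{2/r}.
\end{equation}
On the support of the integrand $y_1\in J_k$, so $J^{-1/2}\le1+a_k=1+o(s_k^{2/r})$. Thus \eqref{claim} follows from the Cauchy--Schwarz inequality if one of the kernels has mass at most $0.99$. Otherwise, normalise the kernels to probability densities $f_i,f_i'$. One of them gives mass at most $0.91$ to every interval of length $2\delta\tau_k$.

By \eqref{aff} it suffices to show that $\epsilon\gtrsim s_k^{1/r}$, and we may assume that $\epsilon$ is small. Lemma \ref{chain} shows that $q_1$ is the largest of the $q_i$. If $q_1\le\delta\tau_k$, then each $f_i$ and each $f_i'$ gives mass at least $0.96-\epsilon$ to some interval of length $2\delta\tau_k$, which is impossible. So $[u_1,u_1']\subset J_k$ is much longer than the spacing $\tau_k/k$, and hence $q_{r+1}\gtrsim s_kq_1$. But Lemma \ref{chain} gives $q_{r+1}\le(C\epsilon)^rq_1$. This proves \eqref{claim}.

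The contributing points $x$ have volume at most $(1+C2^k\tau_k^\gamma)|W|$. Since $\gamma>2/3$, this is $(1+o(s_k^{2/r}))|W|$. Lemma \ref{avg}, \eqref{mean} and \eqref{claim} now give $C_*(\tau_k)\ge1+cs_k^{2/r}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}\textup{(2)}]
Let $m=1$ and $p_1=1$. Let $B$ be a diffeomorphism of $\R/2\pi\Z$ whose inverse has derivative
\[
V(y)=1+\tfrac12\sum_{k\ge1}k^{-2}2^{-\alpha k}\cos(2^ky).
\]
This function is positive and lies in $C^\alpha$, and in $C^1$ if $\alpha=1$. Take $f(y)=1+\cos(2^ky)$ and $\tau_k=k2^{-k}$. Then
\[
\int f\circ B=\int fV=2\pi\big(1+\tfrac14k^{-2}2^{-\alpha k}\big).
\]
Any average of $f$ against a gaussian of width comparable to $\tau_k$ is at most $1+e^{-ck^2}$, and truncation only decreases it. Hence $C_*(\tau_k)\ge1+\tau_k^{\alpha+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}\textup{(3)}]
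On $\R/2\pi\Z$ take $B_1x=x$ and $B_2x=\phi(x):=x+\frac12\sin x$, both with exponent $1/2$. Then $\BL(\dB)=(\phi')^{-1/2}$. Lemma \ref{avg} with $w=(\phi')^{1/2}$ gives
\[
2\pi\le C_*\int a(x)\,dx,\qquad a(x):=\int\big(K_1(x,y)\,K_2(x,\phi(y))\,\phi'(y)\big)^{1/2}dy\le1.
\]
It suffices to show that $a(x)\le1-c\tau^2$ for $x\in[1,2]$. Lift to $\R$. The kernels $K_j(x,\cdot)$ are truncations of gaussians with means $m_j$ and standard deviations $\sigma_j$, where $\max_j\sigma_j\simeq\tau$. We may assume that $|m_1-x|\le1/10$, since otherwise $K_1(x,\cdot)$ has negligible mass.

Let $\epsilon$ be the total variation distance between the second gaussian and the image of the first under $\phi$. Then $a(x)\le1-\epsilon^2/2$. If $\epsilon$ is small, comparing distribution functions gives
\[
\phi(m_1+t\sigma_1)=m_2+t\sigma_2+O(\epsilon\sigma_2)\qquad(t=-1,0,1).
\]
First differences show that $\sigma_1\simeq\sigma_2\simeq\tau$. As $|\phi''|\gtrsim1$ near $m_1$, the second difference shows that $\sigma_1^2\lesssim\epsilon\sigma_2$. Hence $\epsilon\gtrsim\tau$, which completes the proof.
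\end{proof}

\begin{thebibliography}{99}
\bibitem{Barthe} F. Barthe, \emph{Optimal Young's inequality and its converse: a simple proof}, Geom. Funct. Anal. \textbf{8} (1998), 234--242.
\bibitem{BHT} I. Bejenaru, S. Herr and D. Tataru, \emph{A convolution estimate for two-dimensional hypersurfaces}, Rev. Mat. Iberoam. \textbf{26} (2010), 707--728.
\bibitem{BB} J. Bennett and N. Bez, \emph{Some nonlinear Brascamp--Lieb inequalities and applications to harmonic analysis}, J. Funct. Anal. \textbf{259} (2010), 2520--2556.
\bibitem{BBBCF} J. Bennett, N. Bez, S. Buschenhenke, M. G. Cowling and T. C. Flock, \emph{On the nonlinear Brascamp--Lieb inequality}, Duke Math. J. \textbf{169} (2020), 3291--3338.
\bibitem{BBFL} J. Bennett, N. Bez, T. C. Flock and S. Lee, \emph{Stability of the Brascamp--Lieb constant and applications}, Amer. J. Math. \textbf{140} (2018), 543--569.
\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, \emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. \textbf{17} (2008), 1343--1415.
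\bibitem{BCW} J. Bennett, A. Carbery and J. Wright, \emph{A non-linear generalisation of the Loomis--Whitney inequality and applications}, Math. Res. Lett. \textbf{12} (2005), 443--457.
\bibitem{BC} S. Brazitikos and A. Carbery, \emph{Factorisation, Brascamp--Lieb and multilinear Kakeya via optimal mass transport}, arXiv:2612.38910.
\bibitem{CHV} A. Carbery, T. S. H\"anninen and S. I. Valdimarsson, \emph{Multilinear duality and factorisation for Brascamp--Lieb-type inequalities}, J. Eur. Math. Soc. \textbf{25} (2023), 2057--2125.
\bibitem{CC} E. A. Carlen and D. Cordero-Erausquin, \emph{Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal. \textbf{19} (2009), 373--405.
\bibitem{CLL} E. A. Carlen, E. H. Lieb and M. Loss, \emph{A sharp analog of Young's inequality on $S^N$ and related entropy inequalities}, J. Geom. Anal. \textbf{14} (2004), 487--520.
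\bibitem{Dun} J. Duncan, \emph{A nonlinear variant of Ball's inequality}, arXiv:2101.07672.
\bibitem{HJ} Y. He and C. Jian, \emph{Endpoint curved Kakeya--Brascamp--Lieb inequalities and low regularity}, arXiv:2612.20799.
\bibitem{Lieb} E. H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. \textbf{102} (1990), 179--208.
\bibitem{Val} S. I. Valdimarsson, \emph{Geometric Brascamp--Lieb has the optimal best constant}, J. Geom. Anal. \textbf{21} (2011), 1036--1043.
\end{thebibliography}
\end{document}
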